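\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NW}{\mathtt{NW}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\lev}{\mathtt{level}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{O}}

\title{Envy-freeness up to any item with high Nash welfare:\\ The optimal guarantee in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis, Gravin, and Huang showed that $n$ agents with additive valuations can always divide a subset of the items in a way that is envy-free up to any item (EFX) and has Nash welfare within a factor $2^{1-1/n}$ of the maximum. They also showed that no better factor is possible. Their algorithm must be given an allocation of maximum Nash welfare, which is APX-hard to find. Without this input, the best factor known in polynomial time is twice the approximation ratio for Nash welfare, or about $2.89$. We remove the need for this input. We give a deterministic, strongly polynomial algorithm that computes, from the valuations alone, an exact EFX allocation with the factor $2^{1-1/n}$, for every $n$. The algorithm uses item prices to compare its output directly with the unknown optimum. The same method attains in polynomial time the optimal factor $1+\alpha$ for $\alpha$-EFX allocations, for every $\alpha\in[0.52,1]$.
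\end{abstract}

\section{Introduction}

Two of the main goals in dividing indivisible items are to limit envy and to keep the Nash welfare, the geometric mean of the agents' values, high. A demanding limit on envy is envy-freeness up to any item (EFX)~\cite{CKMPSW}: no agent should prefer a proper subset of another agent's bundle to her own bundle. Caragiannis, Gravin, and Huang~\cite{CGH} determined how far the two goals are compatible when items may be donated. For $n$ agents with additive valuations, some EFX allocation of a subset of the items has Nash welfare within a factor $2^{1-1/n}$ of the optimum for all the items, and this factor is tight for every $n$.

Their construction starts from an allocation of maximum Nash welfare, and finding one is APX-hard~\cite{Lee}. Starting from a $\rho$-approximate allocation gives the factor $2\rho$~\cite{CGH,FMP}. With the algorithm of Barman, Krishnamurthy, and Vaish~\cite{BKV}, this is about $2e^{1/e}\approx2.89$. A recent randomized algorithm of Viswanathan~\cite{Vis} takes $\rho$ below $e^{1/e}$, but the hardness result keeps $2\rho$ away from $2$. This leads to the following question.
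\begin{quote}
Can a polynomial-time algorithm guarantee as much Nash welfare under EFX as an algorithm with unlimited time?
\end{quote}

\paragraph{Our results.}
The answer is yes. Our main result (Theorem~\ref{thm:main}) is a deterministic, strongly polynomial algorithm that computes an EFX allocation of a subset of the items whose Nash welfare is at least $2^{-(1-1/n)}$ times the optimum. Neither the fairness property nor the factor carries an error term. For the relaxation $\alpha$-EFX, Feldman, Mauras, and Ponitka~\cite{FMP} showed that the best factor independent of $n$ is $1+\alpha$, and obtained $(1+\alpha)\rho$ in polynomial time. We obtain $1+\alpha$ in polynomial time for all $\alpha\in[0.52,1]$ (Theorem~\ref{thm:alpha}).

When the algorithm of~\cite{CGH} is given an optimal allocation, it returns subsets of the optimal bundles, so its output is Pareto-optimal for the items it allocates. We do not claim these two additional properties. In fact, we show that the usual efficiently checkable certificate of Pareto-optimality, namely fractional Pareto-optimality, is incompatible with the optimal factor (Theorem~\ref{thm:fpo}).

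\paragraph{Techniques.}
The factor $2\rho$ pays separately for approximating the optimum and for removing envy. We bound the two losses together, using prices. An auction produces an allocation that is nearly envy-free up to one item when bundles are measured by price, as in~\cite{BKV}. Donating items from it, as in~\cite{CGH}, already gives the factor $2$.

The optimal factor needs more, as the following example shows.
\begin{center}
\begin{tabular}{l|ccccc}
 & piano & chair & chair & lamp & lamp\\\hline
Dana & 21 & 10 & 10 & 9 & 9\\
Eli & 21 & 9 & 9 & 10 & 10
\end{tabular}
\end{center}
Price the piano at $21$ and the other items at $10$. The auction may give the piano and the chairs to Dana and the lamps to Eli. To remove Eli's envy we donate the chairs, and the product of the values is $21\cdot20=420$. If instead Eli takes one chair from Dana, although he values it below its price, we get an EFX allocation with product $31\cdot29=899$, which is more than twice as large.

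We show that, unless the prices already certify the optimal factor, the items can be arranged into a structure that we call a \emph{skeleton}. It consists of one set of items for each agent, and $n-1$ single items, like the piano, that connect the agents into a tree. In a skeleton it is enough to let one agent take items from the others, and a knapsack computation finds these items. Finally, if the small errors of the auction still matter, the instance is so constrained that a transportation problem gives exact prices.

\paragraph{Significance.}
The hardness of Nash welfare maximization has no effect on the worst-case guarantee for EFX allocations with donations. By the lower bound of~\cite{CGH}, our factor cannot be improved for any number of agents, regardless of running time.

\subsection{Related work}

\paragraph{EFX allocations.}
EFX allocations of all the items exist for two agents and for identical valuations~\cite{PR}, and for three agents with additive valuations~\cite{CGM}. They need not exist for submodular valuations~\cite{AMM}. To our knowledge, the general additive case is open. Chaudhury et al.~\cite{CKMS} showed that it is enough to donate fewer than $n$ items. Mahabadi, Ramakrishnan, and Tarnawski~\cite{MRT} showed that EFX and Pareto-optimality are incompatible for allocations of all the items, even with positive values.

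\paragraph{Nash welfare with limited envy.}
The guarantee of~\cite{CGH} has been extended to approximate EFX~\cite{GHLVV,FMP}, to subadditive valuations~\cite{BS}, and to constrained settings~\cite{LT}. The efficient algorithms in these papers convert a given allocation into a fair one, so their loss is multiplied by the approximation ratio of that allocation.

\paragraph{Tools from earlier work.}
Bounding the optimal Nash welfare by prices, with expensive items treated separately, goes back to Cole and Gkatzelis~\cite{CG}, and our skeletons resemble their spending forests. Lemma~\ref{lem:auction} is a version of the approximate price-envy-freeness theorem of~\cite{BKV}. We prove it by an auction in the style of Bertsekas~\cite{Ber}, which gives a strongly polynomial bound. The procedure in Lemma~\ref{lem:trim} is the item removal procedure of~\cite{CGH}, in a form close to that of~\cite{FMP}; we analyze it with prices.

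\subsection{Roadmap}
Section~\ref{sec:prelim} gives definitions and an upper bound on the optimum. Section~\ref{sec:lb} concerns fractional Pareto-optimality. Section~\ref{sec:basic} obtains the factor $2$, and Section~\ref{sec:main} improves it to $2^{1-1/n}$. Section~\ref{sec:alpha} treats approximate EFX, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents, indexed by $[n]$, and a set $\M$ of $m$ items. Agent $i$ has a rational value $v_i(g)\ge0$ for each item $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. We write $S-g$ for $S\setminus\{g\}$. An \emph{allocation} $\bY=(Y_1,\dots,Y_n)$ consists of disjoint bundles of items. It is \emph{complete} if the bundles cover $\M$. It is \emph{$\alpha$-EFX} if $v_i(Y_i)\ge\alpha\, v_i(Y_j-g)$ for all $i,j$ and all $g\in Y_j$, and \emph{EFX} if this holds with $\alpha=1$. Items of value zero are included in this condition.

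The Nash welfare of $\bY$ is $\NW(\bY)=(\prod_iv_i(Y_i))^{1/n}$, and $\opt$ is its maximum over all allocations. An allocation is \emph{$\beta$-efficient} if $\beta\cdot\NW(\bY)\ge\opt$. We call it \emph{good} if it is EFX and $2^{1-1/n}$-efficient. The latter condition says that $2^{n-1}\NW(\bY)^n\ge\opt^n$.

We assume that $\opt>0$. This can be tested by bipartite matching, and otherwise the empty allocation is good. Items that nobody values are donated at the start. For the analysis, we fix a complete allocation $\bO$ of maximum Nash welfare. Throughout the paper,
\[
\eps=10^{-6}n^{-3}.
\]

Multiplying a valuation by a positive constant affects neither fairness nor efficiency. Our algorithms rescale the valuations, and $v_i$, $\NW$, and $\opt$ always refer to the current scaling. By \emph{prices} we mean positive numbers $p(g)$ such that $p(g)\ge v_i(g)$ for all $i$ and $g$. We write $p(S)=\sum_{g\in S}p(g)$. An item $g$ is \emph{$\delta$-tight} for agent $i$ if $v_i(g)\ge(1-\delta)p(g)$. An allocation is $\delta$-tight if every allocated item is $\delta$-tight for its holder.

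For a \emph{level} $\ell>0$, define the \emph{benchmark} and the \emph{deficit}
\[
B(\ell)=\ell^n\prod_{g\in\M}\max\Big\{\frac{p(g)}{\ell},1\Big\},
\qquad
\Delta(\ell)=2n-1-\sum_{g\in\M}\min\Big\{\frac{p(g)}{\ell},1\Big\}.
\]
The deficit does not decrease when the level rises or prices fall. We measure $\bO$ at level $\ell$ by
\[
a_i=\sum_{g\in O_i}\frac{v_i(g)}{\max\{p(g),\ell\}},
\qquad
I=\sum_{i}\sum_{g\in O_i}\frac{p(g)-v_i(g)}{\max\{p(g),\ell\}}\ge0,
\qquad
E=\Delta(\ell)+I.
\]

\begin{claim}\label{cl:ub}
At every level $\ell$ we have $\opt^n\le B(\ell)\prod_ia_i$ and $\sum_ia_i=2n-1-E$. If $E\ge2/5$, then $\opt^n\le0.994\cdot2^{n-1}B(\ell)$.
\end{claim}
\begin{proof}
Let $\pi_i=\prod_{g\in O_i}\max\{p(g)/\ell,1\}$. Every denominator in $a_i$ is at most $\ell\pi_i$, so $v_i(O_i)\le\ell\pi_ia_i$. Multiplying over $i$ gives the first inequality. The identity holds because $\bO$ is complete. If $E\ge2/5$, the AM--GM inequality gives $\prod_ia_i\le(2-1.4/n)^n\le2^ne^{-0.7}\le0.994\cdot2^{n-1}$.
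\end{proof}

We will twice solve an assignment problem whose weights are logarithms of rational numbers. The Hungarian method only adds, subtracts, and compares weights, so it can be run multiplicatively on the rational numbers themselves. It returns an optimal solution and the exponentials of optimal dual variables in strongly polynomial time. In the lemmas below, ``compute'' means ``compute in strongly polynomial time''.

\section{A lower bound for fractionally Pareto-optimal allocations}\label{sec:lb}

An allocation of a set $S\subseteq\M$ is \emph{fractionally Pareto-optimal} if no fractional allocation of $S$ is at least as good for every agent and better for one of them. Every $0$-tight allocation has this property, since it maximizes the sum of the scaled values. The following theorem therefore shows that an algorithm with the optimal factor must sometimes give items to agents who value them below their price.

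\begin{theorem}\label{thm:fpo}
There is an instance with two agents in which no good allocation is fractionally Pareto-optimal for the items it allocates.
\end{theorem}
\begin{proof}
Take the instance from the introduction, where $\opt^2\ge899$. Consider an allocation that is EFX and fractionally Pareto-optimal. If the piano is donated, the two values sum to at most $40$, so their product is at most $400$. Otherwise, by symmetry, suppose that Dana has the piano. Eli has no chair, since both agents would gain by trading it for a $9.5/21$ fraction of the piano. So Eli has value at most $20$, and EFX forces Dana to have only the piano. The product is at most $420<899/2$.
\end{proof}

\section{Basic algorithm}\label{sec:basic}

We first show that donating items preserves the value of the agents up to a common level, provided that they value their bundles close to the price. The number $\sigma_i$ below bounds the gap between price and value for agent $i$. It will matter that each $\sigma_i$ is subtracted only once.

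\begin{lemma}\label{lem:trim}
Let $\bW$ be an allocation, let $\theta>0$ and $\sigma_1,\dots,\sigma_n\ge0$, and put $\varphi=\theta-\sum_i\sigma_i$. Suppose that for every agent $i$,
\[
p(W_i)\ge\theta
\qquad\text{and}\qquad
v_i(Z)\ge\min\{p(Z),\theta\}-\sigma_i\quad\text{for all }Z\subseteq W_i.
\]
Then we can compute an EFX allocation $\bY$ such that $v_i(Y_i)\ge\varphi$ for every $i$. Moreover, $v_i(Y_i)\ge v_i(c)$ for every $c\in W_i$ with $p(W_i-c)\le\varphi$.
\end{lemma}
\begin{proof}
We maintain bundles $Z_i\subseteq W_i$, initially $Z_i=W_i$, and a matching of agents to these bundles, initially empty. The \emph{chain} of an unmatched agent $i$ is the sequence $i=i_0,i_1,\dots,i_t$ in which $i_{s+1}$ is matched to $Z_{i_s}$ and $Z_{i_t}$ is unmatched. Its members are distinct, because $i_0$ is unmatched. While there is an unmatched agent $i$, we perform the following step.
\begin{enumerate}[noitemsep]
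\item If $v_i(Z_i)\ge v_i(Z_h-g)$ for all $h$ and all $g\in Z_h$, set $j=i$. Otherwise choose $j$ and $g\in Z_j$ that maximize $v_i(Z_j-g)$.
\item If $j$ is not on the chain of $i$, remove $g$ from $Z_j$ and donate it.
\item Match $i$ to $Z_j$, and unmatch the agent previously matched to $Z_j$, if any.
\end{enumerate}

To bound the number of steps, draw an arc from each agent $h$ to the agent matched to $Z_h$. A step without a donation closes an initial segment of the chain into a cycle and leaves all existing cycles intact. So at most $n$ such steps occur in a row, and there are at most $m$ donations.

When $i$ is matched to $Z_j$, she values it at least as much as $Z_i$ and as every set $Z_h-g$. This remains true while she stays matched, since her bundle does not change and the others only shrink. Hence the final matching is an EFX allocation $\bY$ with $v_i(Y_i)\ge v_i(Z_i)$. Also, a bundle that loses an item is matched from then on. So an unmatched bundle $Z_h$ is equal to $W_h$.

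We show that $v_h(Z_h)\ge\varphi$ for all $h$ at all times. This holds initially. Suppose that $g$ is about to be removed from $Z_j$, and let $i=i_0,\dots,i_t$ be the chain. Since $Z_{i_t}=W_{i_t}$, we have $v_{i_t}(Z_{i_t})\ge\theta-\sigma_{i_t}$. For $s<t$ we have $p(Z_{i_s})\ge v_{i_{s+1}}(Z_{i_s})\ge v_{i_{s+1}}(Z_{i_{s+1}})$. Applying the hypothesis for $s=t-1,\dots,0$ gives
\[
p(Z_j-g)\ge v_i(Z_j-g)>v_i(Z_i)\ge\theta-\sum_{s=0}^t\sigma_{i_s}.
\]
As $j$ is not on the chain, one more application gives $v_j(Z_j-g)\ge\varphi$. The display also shows that $p(W_j-g)>\varphi$. Thus an item $c\in W_j$ with $p(W_j-c)\le\varphi$ is never removed, which proves the last statement.
\end{proof}

\begin{definition}
A complete allocation is \emph{$\ell$-balanced} if it is $\eps$-tight, every bundle has price at least $(1-\eps)\ell$, and no bundle contains two items of price above $\ell$.
\end{definition}

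\begin{lemma}\label{lem:balanced}
From an $\ell$-balanced allocation we can compute an EFX allocation $\bY$ with $\NW(\bY)^n\ge(1-2n^2\eps)B(\ell)$. If $\Delta(\ell)\ge2/5$, then $\bY$ is good.
\end{lemma}
\begin{proof}
Replace each bundle that contains an item of price above $\ell$ by that item alone. Apply Lemma~\ref{lem:trim} with $\theta=(1-\eps)\ell$ and $\sigma_i=\eps\ell$. Every agent gets value at least $(1-(n+1)\eps)\ell$. An agent who held an item $c$ of price above $\ell$ gets at least $(1-\eps)p(c)$. Hence $\NW(\bY)^n\ge(1-(n+1)\eps)^nB(\ell)\ge(1-2n^2\eps)B(\ell)$. The second statement follows from Claim~\ref{cl:ub}, since $E\ge\Delta(\ell)$ and $2n^2\eps<0.006$.
\end{proof}

The next lemma provides a balanced allocation.

\begin{lemma}\label{lem:auction}
We can compute a scaling of the valuations, prices, and an $\eps$-tight complete allocation $\bW$ with the following properties. The cheapest bundle has price $1$, and every bundle has price at most $1+\eps$ after its most expensive item is removed.
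\end{lemma}
\begin{proof}
Compute distinct items $g_1,\dots,g_n$ that maximize $\prod_iv_i(g_i)$. Duality gives numbers $u_i>0$ and $z_g\ge1$ with $v_i(g)\le u_iz_g$, where equality holds for $g=g_i$ and $z_g=1$ for the unmatched items. Divide each $v_i$ by $mu_i$, and take the initial prices $p_0(g)=\max_iv_i(g)$. Then $p_0(g_i)=v_i(g_i)\ge1/m$, and the unmatched items have total price at most $1$. Give $g_i$ to agent $i$, and give every other item to an agent who values it at its price.

Let $r=1+\eps/2$. While some agent $i$ has $p(W_i)<1$, do the following. If there is an item $g\notin W_i$ with $p(g)<r\,v_i(g)$, move it to $W_i$ and multiply its price by $r$. Otherwise multiply $v_i$ and the prices of the items in $W_i$ by $r$. Both operations preserve three invariants:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $v_j(g)\le p(g)$ for all $j$ and $g$;
\item $p(g)\le r^2v_j(g)$ for all $g\in W_j$;
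\item every nonempty bundle has price at most $r$ without its most expensive item.
\end{enumerate}

Let $\lambda_j$ be the total factor by which the loop has multiplied $v_j$. We claim that $\lambda_i\le mr^{2n}$ whenever $p(W_i)<1$. Suppose not. Put $i_0=i$, and let $i_{t+1}$ be the holder of the item $g_{i_t}$. For $g=g_{i_t}$, invariants (a) and (b) give
\[
\lambda_{i_t}p_0(g)=v_{i_t}(g)\le p(g)\le r^2v_{i_{t+1}}(g)\le r^2\lambda_{i_{t+1}}p_0(g).
\]
So $\lambda_{i_t}>mr^2$ and $p(g_{i_t})>r$ for $t=0,\dots,n-1$. Agent $i_0$ holds no item of price above $r$, and by (c) nobody holds two such items. Hence $i_0,\dots,i_n$ are distinct, which is impossible.

It follows that $\lambda_j\le mr^{2n+1}$ and $p(g)\le mr^{2n+3}p_0(g)$ throughout. So the loop stops after $O((n+m)(n+\eps^{-1}\log m))$ iterations. Finally, divide all valuations and prices by the price of the cheapest bundle, which is at least $1$. The allocation is $\eps$-tight because $r^{-2}\ge1-\eps$.
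\end{proof}

This allocation is $\ell$-balanced for $\ell=1+\eps$. In the sum that defines $\Delta(\ell)$, the cheapest bundle contributes at most $1$ and every other bundle at most $2$. Hence $\Delta(\ell)\ge0$, and Claim~\ref{cl:ub} gives $\opt^n\le(2-1/n)^nB(\ell)\le2^ne^{-1/2}B(\ell)$. Lemma~\ref{lem:balanced} therefore returns a $2$-efficient EFX allocation.

\section{Main algorithm}\label{sec:main}

We now improve the factor to $2^{1-1/n}$. The estimate above allows all the numbers $a_i$ to be equal. When the deficit is small, we will raise the level until some $a_i$ is only about half as large as the average. The following structure makes this possible.

\begin{definition}
A \emph{skeleton} consists of a scaling of the valuations, prices, a spanning tree on the agents, and a partition of $\M$ into $n$ sets $Q_1,\dots,Q_n$, called \emph{bases}, and $n-1$ single items, called \emph{links}, one for each edge of the tree. It is \emph{$\delta$-tight} if the items of each $Q_i$ are $\delta$-tight for $i$ and each link is $\delta$-tight for both ends of its edge. It is \emph{regular} if $p(Q_i)+p(c)\ge p(Q_j)>0$ for all agents $i,j$ and all links $c$.
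\end{definition}

For each agent $k$, a skeleton defines a complete allocation $\bW^k$. Root the tree at $k$, give every agent her base, and give every agent other than $k$ the link to her parent. If all bases have price at most $\ell$, then
\begin{equation}\label{eq:deficit}
\Delta(\ell)=\sum_i\Big(1-\frac{p(Q_i)}{\ell}\Big)+\sum_{\text{links }c}\Big(1-\min\Big\{\frac{p(c)}{\ell},1\Big\}\Big),
\end{equation}
and every term is nonnegative. In that case every base has price at least $(1-\Delta(\ell))\ell$, and a base together with a link has price at least $(2-\Delta(\ell))\ell$.

Algorithm~\ref{alg:main} shows how the parts of this section fit together.

\begin{algorithm}[ht]
Run the auction of Lemma~\ref{lem:auction}\;
Grow a skeleton (Lemma~\ref{lem:skeleton}); if this finds a good allocation, return it\;
Find the best candidate transfer and compute the EFX allocation $\bY$ of Lemma~\ref{lem:transfer}\;
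If one of the conditions (i)--(iii) of Lemma~\ref{lem:stable} fails, return $\bY$\;
Compute exact prices and return the allocation of Lemma~\ref{lem:exact}\;
\caption{A $2^{1-1/n}$-efficient EFX allocation from the valuations alone.}
\label{alg:main}
\end{algorithm}

\paragraph{Growing a skeleton.}
We grow the tree from the agent with the cheapest bundle, and stop early if the deficit becomes large.

\begin{lemma}\label{lem:skeleton}
We can compute either a good allocation or an $\eps$-tight regular skeleton.
\end{lemma}
\begin{proof}
We maintain a partial skeleton whose tree spans a set $T$ of agents. Each agent outside $T$ has a link of her own, which is $\eps$-tight for her and which she receives in every allocation $\bW^k$, $k\in T$. There are still $n-1$ links, so \eqref{eq:deficit} applies. We also maintain a level $\ell$ and an agent $s\in T$. The invariants are that the partial skeleton is $\eps$-tight, all bases have price at most $\ell$, and $\bW^s$ is $\ell$-balanced.

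Start from the allocation $\bW$ of Lemma~\ref{lem:auction}. Let $s$ hold the cheapest bundle, and put $T=\{s\}$, $Q_s=W_s$, and $\ell=1+\eps$. For each other agent, her most expensive item is her link and the rest of her bundle is her base.

At the start of a round, write $\Delta=\Delta(\ell)$. If $\Delta\ge2/5$, Lemma~\ref{lem:balanced} gives a good allocation. If $\Delta<2/5$ and $T=[n]$, the skeleton is regular by \eqref{eq:deficit}, and we return it. Otherwise, call the items of the agents outside $T$ the \emph{outside items}.

Suppose that no outside item is $\eps$-tight for an agent in $T$. Multiply the valuations of the agents outside $T$ and the prices of the outside items by $1-\eps$, and end the round. Prices still bound all values from above. The invariants persist, since each outside bundle had price above $1.6\ell$. Each outside base had price above $0.6\ell$, so the deficit grows by at least $0.6\eps$.

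Suppose instead that an item $g$ of an agent $j\notin T$ is $\eps$-tight for an agent $k\in T$. There are two cases.
\begin{enumerate}[label=(\Alph*),noitemsep]
\item If $g$ is the link of $j$, or if $p(g)>\ell/2$, add the edge $\{k,j\}$ to the tree with $g$ as its link. All the other items of $j$ form her new base. Put $s'=j$.
\item Otherwise, move $g$ from $Q_j$ to $Q_k$. Put $s'=k$.
\end{enumerate}
In case (A), the allocation $\bW^s$ is unchanged. In case (B), agent $j$ keeps a bundle of price at least $(3/2-\Delta)\ell>\ell$. So $\bW^s$ remains $\ell$-balanced. The only base whose price may now exceed $\ell$ is $Q_{s'}$. If it does not, the round ends.

Suppose that $p(Q_{s'})>\ell$. Then $g$ was not a link at the start of the round. In $\bW^{s'}$, every agent other than $s'$ has a bundle of price at least $(3/2-\Delta)\ell$. Indeed, in case (A) agent $k$ holds her base and $g$, with $p(g)>\ell/2$. In case (B) we have already checked this for $j$. Every remaining agent holds her old base and an old link. Moreover, nobody holds two old links, and all other items have price at most $\ell$. Hence $\bW^{s'}$ is $\ell'$-balanced for
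\[
\ell'=\min\{p(Q_{s'}),\,(3/2-\Delta)\ell\}>\ell.
\]
If $\ell'=p(Q_{s'})$, replace $(s,\ell)$ by $(s',\ell')$ and end the round. Otherwise $\ell'=(3/2-\Delta)\ell$. At most $n-1$ items have price above $\ell$, so
\[
\sum_g\min\{p(g),\ell'\}\le(2n-1-\Delta)\ell+(n-1)(\ell'-\ell)=(n-\Delta)\ell+(n-1)\ell'.
\]
Using $n\ge2$ and $\Delta<2/5$, we obtain
\[
\Delta(\ell')\ge n-\frac{n-\Delta}{3/2-\Delta}\ge\frac{1-\Delta}{3/2-\Delta}>\frac25,
\]
and Lemma~\ref{lem:balanced} gives a good allocation.

The deficit starts nonnegative and never decreases, so at most $1/\eps$ rounds lower prices. Every other round reduces the number of outside items.
\end{proof}

\paragraph{Transferring items to one agent.}
Fix a regular skeleton and put $q=\max_ip(Q_i)$. A \emph{transfer} is a pair $(k,S)$ with $S\subseteq\bigcup_{j\ne k}Q_j$. Let $\bW^{k,S}$ be obtained from $\bW^k$ by moving the items of $S$ to agent $k$. Define
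\[
\lev(k,S)=\min_jp(W^{k,S}_j)-\big(p(S)-v_k(S)\big),
\qquad
\cost_k(S)=2p(S)-v_k(S).
\]

For each $k$ we consider polynomially many \emph{candidate} sets $S$. These are the empty set, all singletons, and the following knapsack solutions. Round the cost of each item up to a multiple of $q/(10m)$. Each item costs at most $2q$, so the total rounded cost is at most $20m^2$ such units. For each integer budget from $0$ to $20m^2$ units, dynamic programming finds a set of maximum value $v_k(S)$ within that budget, and we make it a candidate. Consequently, for every transfer $(k,S)$ there is a candidate transfer $(k,S')$ with
\begin{equation}\label{eq:knapsack}
v_k(S')\ge v_k(S)\qquad\text{and}\qquad\cost_k(S')\le\cost_k(S)+q/10.
\end{equation}

The \emph{level of the skeleton} is the maximum $\ell$ of $\lev(k,S)$ over all candidate transfers. By regularity, $\lev(k,\emptyset)=p(Q_k)$. Hence $\ell\ge q$, and \eqref{eq:deficit} applies. The next two lemmas show that $B(\ell)$ is nearly attained by an EFX allocation and that $\opt^n\le2^{n-1}B(\ell)$.

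\begin{lemma}\label{lem:transfer}
Let $\delta\in\{0,\eps\}$. From a $\delta$-tight regular skeleton of level $\ell$ we can compute an EFX allocation $\bY$ with $\NW(\bY)^n\ge(1-2n^3\delta)B(\ell)$.
\end{lemma}
\begin{proof}
Let $(k,S)$ be a candidate transfer of level $\ell$, and let $\theta=\min_jp(W_j^{k,S})$. Then $\theta\le p(Q_k\cup S)\le n\ell$. Lemma~\ref{lem:trim} applies to $\bW^{k,S}$ with $\sigma_j=\delta\theta$ for $j\ne k$ and $\sigma_k=\delta\theta+p(S)-v_k(S)$. Here
\[
\varphi=\ell-n\delta\theta\ge(1-n^2\delta)\ell.
\]

Suppose that $\varphi\ge q$, which always holds when $\delta=0$. The bundle of an agent $j\ne k$ consists of a link $c$ and a subset of $Q_j$. She therefore gets value at least $\max\{\varphi,v_j(c)\}\ge(1-n^2\delta)\max\{\ell,p(c)\}$. Agent $k$ gets at least $\varphi$. Only links can have price above $\ell$, so $\NW(\bY)^n\ge(1-n^3\delta)B(\ell)$.

Otherwise $\delta=\eps$ and $q>(1-n^2\eps)\ell$. Choose $i$ with $p(Q_i)=q$. The allocation $\bW^i$ is $q$-balanced, and Lemma~\ref{lem:balanced} gives an EFX allocation $\bY$ with
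\[
\NW(\bY)^n\ge(1-2n^2\eps)B(q)\ge(1-2n^2\eps)(q/\ell)^nB(\ell)\ge(1-2n^3\eps)B(\ell).\qedhere
\]
\end{proof}

From now on we divide all valuations and prices by the level of the skeleton, so that $\ell=1$. We write $\Delta=\Delta(1)$, $B=B(1)$, and $\nu_k=1-p(Q_k)$. The quantities $a_i$, $I$, and $E$ refer to this level. By \eqref{eq:deficit}, we have $\nu_k\ge0$, $\sum_k\nu_k\le\Delta$, and $p(W_j^k)\ge2-\Delta+\nu_k$ for $j\ne k$. Therefore every transfer satisfies
\begin{equation}\label{eq:level}
\lev(k,S)\ge\min\big\{1-\nu_k+v_k(S),\ \ 2-\Delta+\nu_k-\cost_k(S)\big\}.
\end{equation}

\begin{lemma}\label{lem:poor}
In a regular skeleton, either $E\ge2/5$ or some agent $k$ has $a_k\le1+E$. In both cases $\opt^n\le2^{n-1}B$.
\end{lemma}
\begin{proof}
Suppose that $E<2/5$ and $a_i>1+E$ for all $i$. We will find a candidate transfer of level above $1$, which is a contradiction.

Let $C$ be the set of links, and let $H$ be the set of items in the bases that have price at least $1-E$. Put $h_i=|H\cap Q_i|$. Since $1-E>1/2$, we have $h_i\in\{0,1\}$. As $|C\cup H|=\sum_i(h_i+1)-1$, some agent $k$ has $|O_k\cap(C\cup H)|\le h_k$. Let $S^*=O_k\setminus(C\cup H\cup Q_k)$. No item contributes more than $1$ to $a_k$, and $h_k\le p(Q_k\cap H)+E$. Thus
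\[
1+E<a_k\le h_k+p(Q_k\setminus H)+v_k(S^*)\le p(Q_k)+E+v_k(S^*),
\]
so $v_k(S^*)>\nu_k$. The items of $S^*$ belong to $O_k$ and have price at most $1$. Hence $p(S)-v_k(S)\le I$ for every $S\subseteq S^*$.

Suppose that some $g\in S^*$ has $v_k(g)>\nu_k$. Since $g\notin H$, we have $\cost_k(\{g\})<1-E+I=1-\Delta$. By \eqref{eq:level}, the candidate $(k,\{g\})$ has level above $1$.

Otherwise, let $S\subseteq S^*$ be inclusion-minimal with $v_k(S)>\nu_k$. Then $v_k(S)\le2\nu_k$, and $\cost_k(S)\le v_k(S)+2I\le2\nu_k+2I$. The candidate $S'$ from \eqref{eq:knapsack} has $v_k(S')>\nu_k$ and
\[
2-\Delta+\nu_k-\cost_k(S')\ge1.9-\Delta-\nu_k-2I\ge1.9-2E>1.
\]
By \eqref{eq:level}, its level is above $1$. This proves the first statement.

If $E\ge2/5$, the bound on $\opt$ follows from Claim~\ref{cl:ub}. If $a_k\le1+E$, then
\[
2a_k+\sum_{i\ne k}a_i=2n-1-E+a_k\le2n.
\]
The AM--GM inequality gives $2\prod_ia_i\le2^n$, and we conclude by Claim~\ref{cl:ub}.
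\end{proof}

\paragraph{Removing the error.}
For a $0$-tight regular skeleton, Lemmas~\ref{lem:transfer} and~\ref{lem:poor} give a good allocation. For an $\eps$-tight one, they can fail to do so only if Lemma~\ref{lem:poor} holds almost with equality. We show that this forces a special structure, from which we then compute exact prices. Put $\eta=1/100$. Call an item $g\in Q_j$ \emph{contested} if $p(g)<1-2\eta$ and $g$ is $\eta$-tight for an agent other than $j$.

\begin{lemma}\label{lem:stable}
Consider an $\eps$-tight regular skeleton of level $1$. If the allocation $\bY$ of Lemma~\ref{lem:transfer} is not good, then
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Delta<\eta$;
\item at most one item has price above $1+\eta$;
\item the contested items have total price at most $2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\bY$ is not good, $\opt^n>(1-2\cdot10^{-6})\,2^{n-1}B$. Claim~\ref{cl:ub} gives $E<2/5$, and Lemma~\ref{lem:poor} gives an agent $k$ with $a_k\le1+E$. Put $x_k=a_k$ and $x_i=a_i/2$ for $i\ne k$, so that $\sum_i(1-x_i)=(1+E-a_k)/2$. Let $\gamma_i=\pi_ia_i/v_i(O_i)\ge1$, with $\pi_i$ as in the proof of Claim~\ref{cl:ub}. Then $\opt^n=2^{n-1}B\prod_i(x_i/\gamma_i)$, and so
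\begin{equation}\label{eq:stable}
\frac{1+E-a_k}{2}+\sum_i(x_i-1-\ln x_i)+\sum_i\ln\gamma_i
=\ln\frac{2^{n-1}B}{\opt^n}<4\cdot10^{-6}.
\end{equation}
Every term on the left is nonnegative. Since $x-1-\ln x\ge\frac14\min\{(x-1)^2,1\}$ for $x>0$, we get $|x_i-1|<0.004$ for all $i$. The first term then gives $\Delta\le E<0.004+8\cdot10^{-6}<\eta$. This proves (i).

For (ii), consider $i\ne k$, so that $a_i\ge3/2$. Let $y=\sum_{g\in O_i}\max\{p(g)-1,0\}$. We have $\pi_i\ge1+y$ and $v_i(O_i)\le a_i+y$. If $y>\eta$, then
\[
\gamma_i\ge\frac{a_i(1+y)}{a_i+y}\ge\frac{1.5\cdot1.01}{1.51}>1.003,
\]
contrary to \eqref{eq:stable}. So all items of price above $1+\eta$ belong to $O_k$. Two such items would give $a_k\ge2-I>1+E$.

For (iii), fix any agent $i$. Let $D_i$ be the set of contested items outside $Q_i$ that are $\eta$-tight for $i$. Each $g\in D_i$ has $\cost_i(\{g\})\le(1+\eta)p(g)<1-\Delta$. No candidate has level above $1$, so \eqref{eq:level} gives $v_i(g)\le\nu_i$. Suppose that $v_i(D_i)>\nu_i$. A minimal subset of $D_i$ with value above $\nu_i$ then has value at most $2\nu_i<2\eta$, and hence cost below $3\eta$. By \eqref{eq:knapsack} and \eqref{eq:level}, some candidate has level above $1$, a contradiction. Therefore $\sum_ip(D_i)\le\sum_i\nu_i/(1-\eta)\le2\eta$.
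\end{proof}

\begin{lemma}\label{lem:exact}
From an $\eps$-tight regular skeleton of level $1$ that satisfies (i)--(iii), we can compute a good allocation.
\end{lemma}
\begin{proof}
By (i), all bases and links have price above $1-\eta$. Let $\Lambda$ be the set of items of price at least $1-2\eta$. It contains all the links, and $h_i=|\Lambda\cap Q_i|$ is $0$ or $1$ for every $i$. Consider the following transportation problem, with variables $x_{ig}\ge0$ for $g\in\Lambda$ and $v_i(g)>0$, and weights $w_{ig}=\ln(p(g)/v_i(g))\ge0$:
\[
\text{minimize }\sum_{i,g}w_{ig}x_{ig}
\quad\text{subject to}\quad
\sum_ix_{ig}=1\ \ (g\in\Lambda),\qquad
\sum_{g}x_{ig}=h_i+1-\frac1n\ \ (i\in[n]).
\]
The average of $\bW^1,\dots,\bW^n$, restricted to $\Lambda$, is feasible. Its objective value is at most $2\eps|\Lambda|\le4n\eps$. After multiplying the constraints by $n$, we can solve the problem as an assignment problem of size $n|\Lambda|$. After cancelling cycles, we have an optimal solution $x$ whose entries are multiples of $1/n$ and whose support is a forest. Every pair in the support then has $w_{ig}\le4n^2\eps$. Duality gives numbers $\mu_i>0$ such that $x_{ig}>0$ only if $i$ maximizes $\mu_iv_i(g)$.

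We first determine the shape of the support. If a component contains $n'$ agents, its number of items is congruent to $-n'/n$ modulo $1$. So $n'=n$, and the support is a tree. Consider an item $g$ shared by $d\ge2$ agents. Deleting $g$ splits the agents into groups of sizes $n_1,\dots,n_d$. By the same count, the share of $g$ that goes to group $t$ is congruent to $-n_t/n$ modulo $1$, so it equals $1-n_t/n$. These shares sum to $d-1$, and hence $d=2$. Thus the shared items are the edges of a spanning tree on the agents. An agent's share of such an item is the fraction of all agents that lie on the other side of the edge. Her shares therefore sum to $1-1/n$, and so agent $i$ receives exactly $h_i$ items of $\Lambda$ in full.

If agents $i$ and $j$ share $g$, then $|\ln(\mu_i/\mu_j)|=|w_{ig}-w_{jg}|\le4n^2\eps$. Normalize so that $\max_i\mu_i=1$. Then $\mu_i\ge1-4n^3\eps$ for all $i$. We take $\mu_iv_i$ as the new valuations and $p'(g)=\max_i\mu_iv_i(g)$ as the new prices. Every item was $\eps$-tight for some agent, so
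\[
(1-\eta)p(g)\le p'(g)\le p(g)\qquad\text{for all }g\in\M.
\]

We now define a new skeleton. Its links are the shared items. The base $Q_i'$ contains the $h_i$ items of $\Lambda$ that agent $i$ receives in full. An item $g\in Q_j\setminus\Lambda$ stays with $j$ if $\mu_jv_j(g)=p'(g)$. Otherwise it moves to the base of an agent $k$ with $\mu_kv_k(g)=p'(g)$. In that case $v_k(g)\ge(1-\eta)p(g)$, so $g$ was contested. The new skeleton is $0$-tight by construction.

Let $g^*$ be the item with $p(g^*)>1+\eta$, if there is one. The base $Q_i'$ is obtained from $Q_i$ by exchanging at most one item of $\Lambda$ for another and by adding or removing contested items. By (ii) and (iii), we have $p(Q_i')\ge1-5\eta$, and $p(Q_i')\le1+5\eta$ unless $g^*\in Q_i'$. At the new prices, a base and a link therefore have total price at least $(1-6\eta)+(1-3\eta)>1.9$. Also, each base not containing $g^*$, and each link other than $g^*$, has price at most $1.05$.

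If $p'(Q_i')\le1.9$ for all $i$, the new skeleton is regular. We compute its level, and Lemma~\ref{lem:transfer} with $\delta=0$ together with Lemma~\ref{lem:poor} gives a good allocation.

Otherwise some base $Q_k'$ has price above $1.9$. It contains $g^*$, so $h_k=1$ and $p'(Q_k'-g^*)\le p(Q_k\setminus\Lambda)+2\eta\le0.04$. The allocation $\bW^k$ of the new skeleton is $1.9$-balanced, and at the new prices
\[
\Delta(1.9)\ge2n-2-\frac{1.05\,(2n-2)+0.04}{1.9}>\frac25.
\]
Lemma~\ref{lem:balanced} gives a good allocation.
\end{proof}

These lemmas together give our main result.

\begin{theorem}\label{thm:main}
For every instance with $n$ agents and additive valuations, Algorithm~\ref{alg:main} computes in deterministic strongly polynomial time a $2^{1-1/n}$-efficient EFX allocation of a subset of the items.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:skeleton} gives a good allocation or an $\eps$-tight regular skeleton. In the second case we compute the level and the allocation $\bY$ of Lemma~\ref{lem:transfer}. Conditions (i)--(iii) do not involve $\bO$, so we can test them. If one of them fails, $\bY$ is good by Lemma~\ref{lem:stable}. If they all hold, Lemma~\ref{lem:exact} gives a good allocation.

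The number of arithmetic operations is polynomial in $n$ and $m$, since $1/\eps=O(n^3)$. Valuations and prices are changed only by the dual variables of two assignment problems, by polynomially bounded powers of $1+\eps/2$ and $1-\eps$, and by a constant number of normalizations. So all numbers have polynomial encoding length.
\end{proof}

The factor is optimal. By~\cite[Theorem~1]{CGH}, for every $n$ and every $\beta<2^{1-1/n}$ there is an instance with $n$ agents that has no $\beta$-efficient EFX allocation.

\section{Approximate EFX}\label{sec:alpha}

For every $\alpha\in(0,1]$ and $\beta<1+\alpha$, some additive instance has no $\beta$-efficient $\alpha$-EFX allocation~\cite{FMP}. We match this bound when $\alpha$ is not too small, by donating fewer items after the auction.

\begin{theorem}\label{thm:alpha}
For every rational $\alpha\in[0.52,1]$, a $(1+\alpha)$-efficient $\alpha$-EFX allocation of a subset of the items can be computed in strongly polynomial time.
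\end{theorem}
\begin{proof}
If $\alpha\ge1-1/n$, then $2^{1-1/n}\le1+\alpha$ and we use Theorem~\ref{thm:main}. Otherwise put $t=1/\alpha$, so that $(1-\eps)t\ge1$. Take the allocation $\bW$ of Lemma~\ref{lem:auction}, and list each bundle in order of decreasing price. Let $Y_i$ be the shortest prefix of $W_i$ with price at least $(1-\eps)t$, or all of $W_i$ if there is no such prefix. Then $v_i(Y_i)\ge1-\eps$, and $p(Y_j-g)<(1-\eps)t$ for all $j$ and $g\in Y_j$. Hence $\bY$ is $\alpha$-EFX.

Let $w_i=p(W_i)$, let $b_i$ be the largest price of an item in $W_i$, and let $y_i=\max\{b_i,\min\{w_i,t\}\}$. We have $v_i(Y_i)\ge(1-\eps)^2y_i$ and $w_i-b_i\le1+\eps$. Apply Claim~\ref{cl:ub} at the level $\ell=1+t$ and use $\ln a_i\le a_i-1$. This gives $n\ln\opt\le\sum_i(\ln y_i+f_i)$, where
\[
f_i=\ln\frac{\max\{b_i,\ell\}}{y_i}+\frac{\min\{b_i,\ell\}+w_i-b_i}{\ell}-1.
\]
We bound $f_i$ in three cases, using that $y/\ell-\ln y$ is decreasing for $0<y\le\ell$.
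\begin{itemize}
\item If $y_i>\ell$, then $y_i=b_i$ and $f_i\le\frac1\ell+\eps=\frac{\alpha}{1+\alpha}+\eps\le\ln(1+\alpha)+\eps$.
\item If $t\le y_i\le\ell$, then $f_i\le\ln\frac{\ell}{y_i}+\frac{y_i+1}{\ell}-1+\eps\le\ln\frac{\ell}{t}+\eps=\ln(1+\alpha)+\eps$.
\item If $y_i<t$, then $y_i=w_i\ge1$ and
\[
f_i\le\ln\ell+\frac1\ell-1=\ln(1+\alpha)+\ln\frac1\alpha-\frac1{1+\alpha}\le\ln(1+\alpha)-0.003.
\]
The last inequality holds at $\alpha=0.52$, and $\ln\frac1\alpha-\frac1{1+\alpha}$ is decreasing in $\alpha$.
\end{itemize}
The cheapest bundle has price $1<t$, so the third case occurs at least once. Therefore
\[
n\ln\frac{\opt}{\NW(\bY)}\le n\ln(1+\alpha)+n\eps-2n\ln(1-\eps)-0.003\le n\ln(1+\alpha).\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

For additive valuations, Theorem~\ref{thm:main} closes the gap between the existential and the polynomial-time Nash welfare guarantees for EFX allocations with donations. We do not know whether a good allocation that is also Pareto-optimal for its items can be found in polynomial time. Such an allocation exists by~\cite{CGH}, but Theorem~\ref{thm:fpo} shows that fractional Pareto-optimality cannot always serve as the certificate.

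Our algorithm does not limit the number of donated items. The procedure of~\cite{CKMS} can be applied to its output to reduce this number below $n$ without lowering any agent's value, but the known bound on its running time is pseudo-polynomial. Can both guarantees be achieved together in polynomial time?

Finally, Theorem~\ref{thm:alpha} cannot extend to all $\alpha>0$ unless $\mathrm{P}=\mathrm{NP}$, because maximizing Nash welfare is APX-hard. It would be interesting to determine the values of $\alpha$ for which the factor $1+\alpha$ can be achieved efficiently.

\end{document}
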